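\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand\F{{\mathcal F}}
\newcommand\E{{\mathcal E}}
\newcommand\NN{{\mathbb N}}
\newcommand\Wr{\operatorname{Wr}}

\begin{document}

\title[Admissibility by means of the Laplace transform]
{Admissibility for exceptional Laguerre polynomials by means of the
Laplace transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dur\'an and P\'erez that the
admissibility condition is necessary for an exceptional Laguerre weight to be
regular. The proof is self-contained, uses only convergent real integrals,
and treats all values of the parameter at once.
\end{abstract}

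\maketitle

\section{Introduction}
A family of exceptional orthogonal polynomials is a complete orthogonal system
of polynomial eigenfunctions of a second order differential operator in which
finitely many degrees are missing. Such families have been studied intensively
since \cite{GKM}; for the Laguerre case, see \cite{BK}, \cite{Du} and the works
cited there. Their weights have a squared Wronskian in the denominator, so one
needs to know when this Wronskian is free of zeros on the interval of
orthogonality. For exceptional Laguerre polynomials, Dur\'an \cite{Du} found a
sufficient condition, and Dur\'an and P\'erez \cite{DP} showed that it is
necessary. Our aim is to give a simpler proof of the latter result.

Throughout, $\alpha$ is a real number different from $-1,-2,\dots$. We write
$\NN=\{0,1,\dots\}$, $\partial=d/dx$ and $(a)_j=a(a+1)\cdots(a+j-1)$, with
$(a)_0=1$. The Laguerre polynomials
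\begin{equation}\label{lag}
   L_n^{\alpha}(x)=\sum_{j=0}^n\binom{n+\alpha}{n-j}\frac{(-x)^j}{j!}
\end{equation}
satisfy $(L_n^\alpha)'=L_n^\alpha-L_n^{\alpha+1}$ and
\[
   D_\alpha L_n^\alpha=-nL_n^\alpha,\qquad
   D_\alpha=x\partial^2+(\alpha+1-x)\partial
\]
(see \cite[\S\S 5.1, 5.2]{Sz}). We need no other facts about them.

Let $\F=(F_1,F_2)$, where $F_1$ and $F_2$ are finite, possibly empty, sets of
positive integers with $k_1$ and $k_2$ elements, and put $k=k_1+k_2$.
Following \cite{Du}, consider the $k$ rows
\begin{equation}\label{rows}
\begin{aligned}
   &\bigl(L_f^\alpha(x),\ (L_f^\alpha)'(x),\ \dots,\
   (L_f^\alpha)^{(k)}(x)\bigr), && f\in F_1,\\
   &\bigl(L_f^\alpha(-x),\ L_f^{\alpha+1}(-x),\ \dots,\
   L_f^{\alpha+k}(-x)\bigr), && f\in F_2.
\end{aligned}
\end{equation}
Deleting the last column leaves a $k\times k$ determinant, denoted by
$\Omega_\F^\alpha$. Placing the row
$\bigl(L_n^\alpha,(L_n^\alpha)',\dots,(L_n^\alpha)^{(k)}\bigr)$,
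$n\in\NN\setminus F_1$, on top of \eqref{rows} gives instead a determinant of
size $k+1$. This is the exceptional Laguerre polynomial
$L_{n+u_\F}^{\alpha;\F}$; the shift
\[
   u_\F=\sum_{f\in F_1}f+\sum_{f\in F_2}f-\binom{k_1+1}{2}-\binom{k_2}{2}
\]
serves here only as a label. The corresponding weight on $(0,+\infty)$ is
$x^{\alpha+k}e^{-x}/\Omega_\F^\alpha(x)^2$.

\begin{definition}[\cite{Du}]
Let $c\neq0,-1,-2,\dots$ be real and put $\hat c=\max\{-\lfloor c\rfloor,0\}$.
The number $c$ and the pair $\F$ are called admissible when
\begin{equation}\label{adm}
   \frac{\prod_{f\in F_1}(n-f)\prod_{f\in F_2}(n+c+f)}{(n+c)_{\hat c}}\ge0,
   \qquad n\in\NN.
\end{equation}
\end{definition}

The following theorem was conjectured in \cite{Du}, where its converse is
established, and proved in \cite{DP}.

\begin{theorem}\label{main}
Let $\alpha\neq-1,-2,\dots$ be real. Suppose that $\alpha+k>-1$ and that
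$\Omega_\F^\alpha$ has no zeros in $[0,+\infty)$. Then $\alpha+1$ and $\F$ are
admissible.
\end{theorem}

As in \cite{DP}, the signs in \eqref{adm} will be read off from a formula for
the norms. The formula is already in that paper; our contribution is the way
to obtain it.

\begin{lemma}\label{norm}
Under the hypotheses of Theorem~\ref{main}, for $n\in\NN\setminus F_1$,
\[
   \int_0^\infty L_{n+u_\F}^{\alpha;\F}(x)^2\,
   \frac{x^{\alpha+k}e^{-x}}{\Omega_\F^\alpha(x)^2}\,dx
   =\frac{\Gamma(n+\alpha+1)}{n!}
   \prod_{f\in F_1}(n-f)\prod_{f\in F_2}(n+\alpha+1+f).
\]
\end{lemma}

The argument in \cite{DP}, which is the only proof of the full theorem that we
know of, reduces this integral to the classical Laguerre norm by undoing $k$
Darboux transformations one at a time, using explicit factorizations from
\cite{Du}. The intermediate weights may have poles on the positive axis, and
the classical weight is not integrable when $\alpha<-1$. The integrals are
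therefore moved to a complex contour, and the classical one is evaluated by
analytic continuation in $\alpha$. This introduces a factor
$e^{2\pi i\alpha}-1$, so integer values of $\alpha$ need a further limiting
argument.

We make no such reduction. Instead, we solve a first order equation for a
Laplace transform and look at the solution at $0$ and at $+\infty$. This shows
that the integral in Lemma~\ref{norm} is simply
\[
   \Gamma(\alpha+k+1)\,L_{n+u_\F}^{\alpha;\F}(0)\big/\Omega_\F^\alpha(0),
\]
a value which is easily found from the Laguerre equation. No intermediate
Wronskian, factorization, contour or continuation in $\alpha$ is needed, nor
even the orthogonality of the Laguerre polynomials. The proofs are in
Section~\ref{proofs}.

The tools themselves are old. The operator $A$ below and its intertwining
property go back to Crum \cite{Cr}, and Lemma~\ref{lap} combines Laplace's
method for differential equations with the leading term of Watson's lemma.
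Determinants of the above type were evaluated at the origin in
\cite[Lemma~5.1]{Du}. We prove what we use of all these. Closest in spirit is
the work of Kasman and Milson \cite{KM}, who generate exceptional Hermite
polynomials by applying a Wronskian operator to an exponential; the
orthogonality and the norms in that case are derived from such generating
functions in \cite{KP}. Sign conditions like \eqref{adm} originate with Krein
\cite{Kr} and Adler \cite{Ad}, for Wronskians of square integrable
eigenfunctions. Norms for singular weights are handled by contours in
\cite{HHV} (Hermite case) and by quasi-rational antiderivatives in \cite{GGM}
(Jacobi case).

A short appendix checks the norm formula directly in an example with
$\alpha<-1$.

\section{Preliminaries}
The hypotheses of Theorem~\ref{main} are in force in the rest of the paper.
Let $\phi_1,\dots,\phi_k$ be the functions
\[
   L_f^\alpha(x),\quad f\in F_1,\qquad\qquad
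   e^xL_f^\alpha(-x),\quad f\in F_2,
\]
in the order of the rows \eqref{rows}. None of them vanishes at the origin,
since $L_f^\alpha(0)=(\alpha+1)_f/f!$. Direct differentiation gives
\[
   D_\alpha\bigl(e^xy(-x)\bigr)=e^x\bigl((\alpha+1)y-D_\alpha y\bigr)(-x).
\]
Hence $D_\alpha\phi_i=-\lambda_i\phi_i$, where $\lambda_1,\dots,\lambda_k$ are
the zeros of
\[
   P(\lambda)=\prod_{f\in F_1}(\lambda-f)\prod_{f\in F_2}(\lambda+\alpha+1+f).
\]
These zeros are distinct, because $\alpha$ is not a negative integer.

Writing $\Wr$ for the Wronskian, we define the differential operator
\[
   Ay=\frac{\Wr(\phi_1,\dots,\phi_k,y)}{\Wr(\phi_1,\dots,\phi_k)}
   =\sum_{j=0}^k a_j\,y^{(j)},\qquad a_k=1,
\]
which annihilates every $\phi_i$ (for $k=0$ it is the identity). Since
$\partial^j\bigl(e^xL_f^\alpha(-x)\bigr)=e^xL_f^{\alpha+j}(-x)$, the rows
$(\phi_i,\phi_i',\dots,\phi_i^{(k)})$ are those in \eqref{rows}, except for a
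factor $e^x$ in each of the last $k_2$. Thus
$\Wr(\phi_1,\dots,\phi_k)=e^{k_2x}\Omega_\F^\alpha$, each $a_j$ is a
polynomial divided by $\Omega_\F^\alpha$, and
\begin{equation}\label{AL}
   AL_n^\alpha=(-1)^k L_{n+u_\F}^{\alpha;\F}\big/\Omega_\F^\alpha,
   \qquad n\in\NN\setminus F_1.
\end{equation}

Let $\E$ be the algebra of smooth real functions on $[0,+\infty)$ which,
together with each of their derivatives, grow at most polynomially. The $a_j$
belong to $\E$, because $\Omega_\F^\alpha$ has no zeros in $[0,+\infty)$. As
$\alpha+k>-1$, we can define a symmetric bilinear form on $\E$ by
\[
   \langle u,v\rangle=\int_0^\infty (Au)(Av)\,w\,dx,
   \qquad w(x)=x^{\alpha+k}e^{-x}.
\]
By \eqref{AL}, the integral in Lemma~\ref{norm} is
$\langle L_n^\alpha,L_n^\alpha\rangle$.

Finally, Leibniz's rule gives the operator identity
\begin{equation}\label{leib}
   \partial^jD_\alpha=(D_{\alpha+j}-j)\,\partial^j,\qquad j\in\NN.
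\end{equation}

\section{Proofs of Theorem \ref{main} and Lemma \ref{norm}}\label{proofs}
We first show that $D_\alpha$ is symmetric for this form, then express the
norms through values at the origin, and lastly compute those values.

\begin{lemma}\label{sym}
If $u,v\in\E$, then
$\langle D_\alpha u,v\rangle=\langle u,D_\alpha v\rangle$.
\end{lemma}

\begin{proof}
The operator $AD_\alpha-D_{\alpha+k}A$ has order at most $k$. Indeed, the term
$\partial^k$ of $A$ contributes $-k\partial^k$ by \eqref{leib}, while for the
term $a_j\partial^j$, $j<k$, the leading parts $xa_j\partial^{j+2}$ of the two
products cancel. Let $V\in\E$ be the coefficient of $\partial^k$ in this
operator. Then $AD_\alpha-(D_{\alpha+k}+V)A$ has order less than $k$ and
annihilates $\phi_1,\dots,\phi_k$, whose Wronskian does not vanish. It is
therefore zero:
\[
   AD_\alpha=(D_{\alpha+k}+V)A.
\]
Since $w\,D_{\alpha+k}y=(xwy')'$, one integration by parts yields
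\[
   \langle D_\alpha u,v\rangle
   =\int_0^\infty\bigl(V\,(Au)(Av)-x\,(Au)'(Av)'\bigr)\,w\,dx.
\]
There are no boundary terms, as $xw=x^{\alpha+k+1}e^{-x}$ vanishes at $0$ and
decays exponentially. The last integral is symmetric in $u$ and $v$.
\end{proof}

\begin{lemma}\label{lap}
If $n\in\NN$, then
$\langle L_n^\alpha,L_n^\alpha\rangle
=(-1)^k\,\Gamma(\alpha+k+1)\,(AL_n^\alpha)(0)$.
\end{lemma}

\begin{proof}
Put $g=AL_n^\alpha$ and, for $s\ge0$,
\begin{equation}\label{Phi}
   \Phi(s)=\langle L_n^\alpha,e^{-sx}\rangle
   =\sum_{j=0}^k(-s)^j\int_0^\infty a_j(x)g(x)\,x^{\alpha+k}e^{-(1+s)x}\,dx.
\end{equation}
The factor $e^{-x}$ allows us to differentiate under the integral sign, so
$\Phi$ is smooth on $[0,+\infty)$ and
$\Phi^{(j)}(s)=\langle L_n^\alpha,(-x)^je^{-sx}\rangle$. We have
\[
   D_\alpha e^{-sx}=s(1+s)\,xe^{-sx}-(\alpha+1)s\,e^{-sx},
\]
so Lemma~\ref{sym}, with $u=L_n^\alpha$ and $v=e^{-sx}$, reads
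\[
   n\Phi=s(1+s)\Phi'+(\alpha+1)s\,\Phi.
\]
Consequently, for some constant $C$,
\begin{equation}\label{sol}
   \Phi(s)=C\,s^n(1+s)^{-n-\alpha-1}.
\end{equation}
We compute $C$ at both ends of the half line.

At $s=0$, formula \eqref{sol} shows that
$\langle L_n^\alpha,(-x)^j\rangle=\Phi^{(j)}(0)$ equals $0$ for $j<n$ and
$n!\,C$ for $j=n$. The leading term of $L_n^\alpha$ is $(-x)^n/n!$ by
\eqref{lag}, so $C=\langle L_n^\alpha,L_n^\alpha\rangle$.

On the other hand, $C=\lim_{s\to+\infty}(1+s)^{\alpha+1}\Phi(s)$. Substituting
$x=t/(1+s)$ in \eqref{Phi}, we get
\[
   (1+s)^{\alpha+1}\Phi(s)=\sum_{j=0}^k\frac{(-s)^j}{(1+s)^k}
   \int_0^\infty (a_jg)\Bigl(\frac{t}{1+s}\Bigr)\,t^{\alpha+k}e^{-t}\,dt.
\]
Since $a_jg$ has polynomial growth, dominated convergence shows that the
$j$th integral tends to $a_j(0)g(0)\Gamma(\alpha+k+1)$. Only the term $j=k$
survives in the limit, and $C=(-1)^k\,\Gamma(\alpha+k+1)\,g(0)$.
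\end{proof}

\begin{lemma}\label{origin}
If $y$ is smooth on $[0,+\infty)$ and $D_\alpha y=-\lambda y$, then
\[
   (Ay)(0)=\frac{(-1)^kP(\lambda)}{(\alpha+1)_k}\,y(0).
\]
\end{lemma}

\begin{proof}
Applying \eqref{leib} to $y$ and setting $x=0$ gives
$(\alpha+1+j)\,y^{(j+1)}(0)=(j-\lambda)\,y^{(j)}(0)$. Therefore
\[
   (Ay)(0)=Q(\lambda)\,y(0),\qquad
   Q(\lambda)=\sum_{j=0}^k a_j(0)\frac{(-\lambda)_j}{(\alpha+1)_j}.
\]
The polynomial $Q$ does not depend on $y$. It has degree $k$ and leading
coefficient $(-1)^k/(\alpha+1)_k$. Since $A\phi_i=0$ and $\phi_i(0)\neq0$, it
vanishes at the $k$ distinct zeros $\lambda_i$ of $P$. Hence
$Q=(-1)^kP/(\alpha+1)_k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{norm}]
By Lemmas~\ref{lap} and~\ref{origin}, and since
$L_n^\alpha(0)=(\alpha+1)_n/n!$,
\[
   \langle L_n^\alpha,L_n^\alpha\rangle
   =\frac{\Gamma(\alpha+k+1)}{(\alpha+1)_k}\,\frac{(\alpha+1)_n}{n!}\,P(n)
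   =\frac{\Gamma(n+\alpha+1)}{n!}\,P(n).
   \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c=\alpha+1$. The integrand in Lemma~\ref{norm} is nonnegative and $P$
vanishes on $F_1$, so $\Gamma(n+c)P(n)\ge0$ for every $n\in\NN$. Now
\[
   \Gamma(n+c)=\frac{\Gamma(n+c+\hat c)}{(n+c)_{\hat c}},
\]
and the numerator is positive because $c+\hat c>0$. Thus
$P(n)/(n+c)_{\hat c}\ge0$ for every $n\in\NN$, which is \eqref{adm}.
\end{proof}

\section{Appendix: An example with $\alpha<-1$}
Take $\F=(\{1\},\emptyset)$ and $\alpha=-1-b$ with $0<b<1$. Then $k=1$ and
$\Omega_\F^\alpha(x)=-(x+b)$, so the hypotheses of Theorem~\ref{main} hold,
although $x^\alpha e^{-x}$ is not integrable. Here $A=\partial-1/(x+b)$ and
$(AL_0^\alpha)(0)=-1/b$. For $n=0$, Lemma~\ref{lap} says that
\[
   \int_0^\infty\frac{x^{-b}e^{-x}}{(x+b)^2}\,dx=\frac{\Gamma(1-b)}{b}.
\]
This can be confirmed by integrating over $(0,+\infty)$ the identity
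\[
   \Bigl(\frac{x^{1-b}e^{-x}}{x+b}\Bigr)'
   =\Bigl(\frac{b}{(x+b)^2}-1\Bigr)x^{-b}e^{-x}.
\]
In Lemma~\ref{norm}, the same positive number appears as the product of the
two negative factors $\Gamma(\alpha+1)=\Gamma(-b)$ and $P(0)=-1$.

\end{document}
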